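# Weighted envy-freeness by counting large items

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Segal-Halevi and Suksompong characterized the picking sequences that guarantee WEF(x,1−x), and deduced that such an allocation always exists. We give a short proof from the definitions. Fix an agent and a value threshold, and stop the sequence when no item of at least that value remains. This gives the required inequality for the numbers of such items, and integrating over the threshold gives it for utilities. The same observation proves the characterization for weighted proportionality. We also shorten the proof that different parameters are incompatible.

## 1. The theorem

There are $n\ge2$ agents and a set $M$ of $m$ indivisible items. Agent $i$ has a weight $w_i>0$ and a nonnegative additive utility function $u_i$. An *allocation* is a partition $(A_1,\dots,A_n)$ of $M$ into possibly empty bundles.

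For $x,y\in[0,1]$, an allocation is **WEF(x,y)** if for all agents $i,j$ there is $B\subseteq A_j$ with $|B|\le1$ such that

$$
\frac{u_i(A_i)+y\,u_i(B)}{w_i}\ \ge\ \frac{u_i(A_j)-x\,u_i(B)}{w_j}.
$$

A *picking sequence* is a list of $m$ turns, each assigned to an agent. On her turn, an agent takes a remaining item that she values most. Ties may be broken by any rule. For given weights, a sequence *guarantees* a property if its outcome has that property for all utility functions. Given a prefix of the sequence, $t_i$ denotes the number of turns of agent $i$ in that prefix.

**Theorem 1.** Let $x,y\in[0,1]$.

**(a)** A picking sequence guarantees WEF(x,y) if and only if every prefix satisfies

$$
\frac{t_i+y}{w_i}\ \ge\ \frac{t_j-x}{w_j}\qquad\text{for all } i,j. \tag{1}
$$

**(b)** If $x+y=1$, any sequence that gives each turn to an agent with the smallest current ratio $(t_i+y)/w_i$ satisfies (1). Hence a WEF(x,1−x) allocation always exists.

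With $y=1-x$, this is the main result of Chakraborty, Segal-Halevi and Suksompong [4, Theorems 3.4 and 3.5].

## 2. Previous proofs and what is new

The substance of Theorem 1 is the sufficiency of (1), which passes from numbers of turns to utilities. I know of three earlier approaches to this step.

* **Induction over phases.** Chakraborty, Igarashi, Suksompong and Zick [2] proved existence for $(x,y)=(1,0)$. Chakraborty, Schmidt-Kraepelin and Suksompong [3] gave the characterization in that case. The proof for $y=1-x$ in [4, Appendix A] cuts the sequence into phases and inducts on a strengthened inequality, whose correction term involves a maximum over later picks. Hoefer, Schmalhofer and Varricchio [5, Proposition 1] extended it to all $x,y\in[0,1]$.

* **Continuous time.** Wu, Zhang and Zhou [8, Lemma A.2] gave a simpler proof of existence for $(1,0)$. They turn the sequence into a continuous process and represent two bundles by step functions on weight-scaled axes. They compare the domains of these functions, and then compare the functions pointwise after a shift. They also use this method to characterize WEF(x,y) sequences in their study of chores.

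* **Abel summation.** Manurangsi, Suksompong and Yokoyama [6, Proposition 1] gave the shortest earlier proof I know. It covers existence for $(1,0)$. It groups $j$'s picks into blocks between $i$'s picks and bounds the cumulative block sizes. It then forms an auxiliary sequence from ratios of item values, shows that its partial sums are nonnegative, and applies Abel's formula.

**What is new is the proof.** It treats all $x,y$ and all picking sequences at once. It needs no phases or blocks, no indexing of the picked items, no induction and no alignment of two time scales. The whole analysis of the picking process is the two-sentence observation leading to (2) below. That observation also replaces the second, separate induction used in [4] for proportionality (Section 4).

The ingredients are classical. Stopping when an agent's top items run out is the standard argument for envy-freeness of the probabilistic serial rule of Bogomolnaia and Moulin [1]. It is used for weighted fractional allocations in [5, Proposition 2]. Integrating over thresholds is the layer-cake formula, a relative of Abel summation. That 0/1 utilities are the worst case was noted in [3], as a consequence of the characterizations there. Here we apply the stopping argument directly to the discrete sequence and cut off the integral at the value of the best item in the envied bundle. The cutoff produces both correction terms of WEF(x,y).

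The necessity in (a) and part (b) were already short. For these I follow [4].

## 3. Proof of Theorem 1

**Sufficiency in (a).** Fix an agent $i$ and a threshold $\theta>0$. Call an item $g$ *large* if $u_i(g)\ge\theta$, and let $L_j(\theta)$ be the number of large items in the final bundle $A_j$.

Consider the shortest prefix after which no large item remains. Within it agent $i$ takes only large items, because one is always available, and after it nobody takes a large item. So for this prefix

$$
L_i(\theta)=t_i\qquad\text{and}\qquad L_j(\theta)\le t_j\quad\text{for all }j. \tag{2}
$$

By (1), therefore,

$$
\frac{L_i(\theta)+y}{w_i}\ \ge\ \frac{L_j(\theta)-x}{w_j}\qquad\text{for all } j \text{ and all }\theta>0. \tag{3}
$$

Fix $j$. If $A_j$ is empty, take $B=\emptyset$. Otherwise let $B$ consist of an item of $A_j$ that $i$ values most, put $b=u_i(B)$, and integrate (3) over $0<\theta\le b$. An item $g$ is large on a subinterval of length $\min\{u_i(g),b\}$. Hence $\int_0^b L_i\le u_i(A_i)$ and $\int_0^b L_j=u_i(A_j)$, and we obtain

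$$
\frac{u_i(A_i)+yb}{w_i}\ \ge\ \frac{u_i(A_j)-xb}{w_j}.
$$

This is WEF(x,y).

**Necessity in (a).** Given a prefix of length $k$, let all agents value the same $k$ items at 1 and the rest at 0. These $k$ items are taken first, so $u_i(A_j)=t_j$ for all $i,j$. Since $u_i(B)\le1$, WEF(x,y) implies (1).

**Part (b).** If $t_j=0$, the right side of (1) is at most 0. Otherwise, when $j$ was given her latest turn, her ratio was $(t_j-1+y)/w_j=(t_j-x)/w_j$. This was at most the ratio of $i$ at that time, which has not decreased since. ∎

**Remarks.**

1. The integrands are step functions, so the integrals are finite sums. For integer utilities, one simply adds (3) over $\theta=1,\dots,b$.

2. The induction in [4] passes through a slightly sharper inequality, which is reused in [7]. There $xb$ is replaced by $x\,u_i(g_1)$, where $g_1$ is $j$'s first pick. Our proof gives this too. If $u_i(g_1)<\theta\le b$, then $j$ picks within the prefix and her first pick is not large. So $L_j(\theta)\le t_j-1\le t_j-x$, and the term $-x$ can be dropped from (3) for these $\theta$.

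## 4. Proportionality from the same observation

The proof of the main theorem is complete. This section and the next prove its two companion results.

Let $W=\sum_j w_j$. An allocation is **WPROP(x,y)** if for every agent $i$ there is $B\subseteq M\setminus A_i$ with $|B|\le1$ such that

$$
\frac{u_i(A_i)+y\,u_i(B)}{w_i}\ \ge\ \frac{u_i(M)-nx\,u_i(B)}{W}.
$$

For $y=1-x$, the following characterization is [4, Theorem 3.13].

**Theorem 2.** Let $x,y\in[0,1]$. A picking sequence guarantees WPROP(x,y) if and only if, for every $k$, its prefix of length $k$ satisfies

$$
\frac{t_i+y}{w_i}\ \ge\ \frac{k-nx}{W}\qquad\text{for all } i. \tag{4}
$$

In particular, the sequences in Theorem 1(b) guarantee WPROP(x,1−x).

*Proof.* Necessity follows from the same 0/1 utilities as before, for which $u_i(A_i)=t_i$, $u_i(M)=k$ and $u_i(B)\le1$.

For sufficiency, fix $i$ and put $L(\theta)=\sum_jL_j(\theta)$. Observation (2) holds for every picking sequence. Together with (4), it gives

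$$
\frac{L_i(\theta)+y}{w_i}\ \ge\ \frac{L(\theta)-nx}{W}\qquad\text{for all }\theta>0.
$$

If $A_i=M$, take $B=\emptyset$. Otherwise let $B$ consist of an item outside $A_i$ that $i$ values most. Put $b=u_i(B)$ and $e=\sum_{g\in A_i}\max\{u_i(g)-b,0\}$. Every item worth more than $b$ to $i$ lies in $A_i$, so integrating over $0<\theta\le b$ gives

$$
\frac{u_i(A_i)-e+yb}{w_i}\ \ge\ \frac{u_i(M)-e-nxb}{W}.
$$

Adding $e/w_i\ge e/W$ gives WPROP(x,y).

For the last assertion, multiply (1) by $w_j/W$ and sum over $j$ to obtain (4). ∎

## 5. Different parameters are incompatible

The next result is [4, Theorem 3.11]. We use the same kind of instance, with one heavy agent and many light ones. Scaling the weights to sum to $m$ lets us choose the parameters one after another, instead of solving two coupled inequalities.

**Theorem 3.** Let $x,y,x',y'\in[0,1]$ satisfy $x'+y<1$ or $x+y'<1$. Then there is an instance with identical items in which no allocation is both WPROP(x,y) and WPROP(x′,y′).

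*Proof.* By symmetry, assume $x'+y<1$. Choose, in order, a real number $q$ and integers $n\ge2$ and $m\ge n$ such that

$$
y<q<1-x',\qquad (n-1)(1-x'-q)>2,\qquad q(1-n/m)>y.
$$

Take $m$ items, each worth 1 to everyone. Give agents $1,\dots,n-1$ weight $q$, and agent $n$ weight $w_n=m-(n-1)q>0$. Then $W=m$.

For $i<n$, WPROP(x,y) forces $|A_i|\ge q(1-nx/m)-y>0$. Hence $|A_n|\le m-(n-1)$. But $w_n\le m$, so WPROP(x′,y′) forces

$$
|A_n|\ \ge\ w_n-nx'-y'\ \ge\ m-(n-1)(q+x')-2\ >\ m-(n-1),
$$

a contradiction. ∎

The same instance rules out an allocation that is both WEF(x,y) and WEF(x′,y′). Indeed, with identical items of value 1, WEF(x,y) implies (1) with $t_j=|A_j|$. It therefore implies (4) with $k=m$, and likewise for $(x',y')$. These are the only bounds the proof used.

## References

Theorem numbers refer to the arXiv versions.

[1] A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. *Journal of Economic Theory* 100 (2001), 295–328.

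[2] M. Chakraborty, A. Igarashi, W. Suksompong and Y. Zick. Weighted envy-freeness in indivisible item allocation. *ACM Transactions on Economics and Computation*, 2021. arXiv:1909.10502.

[3] M. Chakraborty, U. Schmidt-Kraepelin and W. Suksompong. Picking sequences and monotonicity in weighted fair division. *Artificial Intelligence*, 2021. arXiv:2104.14347.

[4] M. Chakraborty, E. Segal-Halevi and W. Suksompong. Weighted fairness notions for indivisible items revisited. *ACM Transactions on Economics and Computation*, 2024. arXiv:2112.04166.

[5] M. Hoefer, M. Schmalhofer and G. Varricchio. Best of both worlds: Agents with entitlements. *Journal of Artificial Intelligence Research* 80 (2024), 559–591. arXiv:2209.03908.

[6] P. Manurangsi, W. Suksompong and T. Yokoyama. Asymptotic analysis of weighted fair division. *IJCAI*, 2025. arXiv:2504.21728.

[7] L. Montanari, U. Schmidt-Kraepelin, W. Suksompong and N. Teh. Weighted envy-freeness for submodular valuations. *Social Choice and Welfare* 65 (2025), 983–1016. arXiv:2209.06437.

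[8] X. Wu, C. Zhang and S. Zhou. Weighted EF1 allocations for indivisible chores. *ACM Conference on Economics and Computation*, 2023. arXiv:2301.08090.
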